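\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{theorem}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
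\newcommand{\tr}{{\rm tr}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SO}{{\rm SO}}

\title[Opers with real monodromy]{Opers with real monodromy and the split real form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If the monodromy of a $G$-oper on a compact Riemann surface is isomorphic to its
complex conjugate, it lies in a real form of $G$. Etingof, Frenkel and Kazhdan
expect this form to be split. We prove this for all simple groups of type
$A_n$, $B_n$, $C_n$, $G_2$, $F_4$ and $E_6$. For orthogonal groups the real form is
read off from a higher signature over the Jacobian. The types $D_n$, $E_7$ and $E_8$
remain open.
\end{abstract}
\maketitle

Let $X$ be a compact Riemann surface of genus $g\geq 2$, with canonical bundle $K$,
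universal covering $\tilde X$ and fundamental group $\Gamma$. Let $G$ be a complex
simple group of adjoint type, and let $\sigma_0$ be the antiholomorphic involution
defining its split real form. A $G$-oper on $X$ is a flat $G$-bundle with a
reduction to a Borel subgroup, which the connection moves along the negative simple
roots only, and along each of them at every point. For $G=\PGL_2$ this is a projective
structure, and for $G=\PGL_n$ a linear differential equation of order $n$
without singular points.

An oper with monodromy $\rho:\Gamma\to G$ is called real if $\sigma_0\circ\rho$ is
conjugate to $\rho$. In the analytic Langlands correspondence, proposed by Teschner
\cite{Te} and by Etingof, Frenkel and Kazhdan \cite{EFK1}, \cite{EFK2}, the real
opers label the joint spectrum of the quantum Hitchin system of the dual group.
The monodromy of a real oper lies in a real form of $G$ inner to the split one, and
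Etingof, Frenkel and Kazhdan expect that only the split form itself occurs.

For $G=\PGL_2$ this is classical, since the monodromy of a projective structure is
never unitary (see \cite{GKM}). The resulting real projective structures were studied
by Faltings \cite{Fal} and Goldman \cite{Gol}. Non-unitarity also settles the type
$G_2$, and for $\PGL_n$ with $n$ odd there is no other inner form. We are not aware
of a proof in the literature in any further case. The instability of the
bundle underlying an oper excludes a definite invariant Hermitian form, but by itself
it says nothing about indefinite ones.

The main result, Theorem \ref{main}, confirms the expectation for the types
$$
A_n,\quad B_n,\quad C_n,\quad G_2,\quad F_4,\quad E_6,
$$
in every rank and on every curve $X$. For the first four types it is enough to assume
that $\rho$ and $\sigma_0\circ\rho$ are both monodromies of opers (Corollary \ref{both}).
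For differential equations it follows that a Hermitian form invariant under the monodromy
of a self-adjoint or skew-adjoint equation on $X$ has a signature $(p,q)$
with $|p-q|\leq 1$ (Corollary \ref{ode}). We do not settle the types $D_n$ for $n\geq 4$,
$E_7$ and $E_8$.

Section \ref{secoper} collects the facts on opers which we use. In Section
\ref{seccompact} a Pl\"ucker formula and the maximum principle rule out the real
forms for which some simple root is compact in every chamber. This covers all types
listed above except $B_n$. It fails for $\SO(p,q)$ once $p,q\geq 2$.

To treat these groups we twist the adjoint local system by a variable unitary character.
In Section \ref{secpos} we show that the intersection form is positive on the cohomology
classes coming from the oper. In Section \ref{secsign} we recall how the signature of a flat
Hermitian form determines the Chern classes of the positive and negative parts of its
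twisted cohomology. Section \ref{secsplit} compares the two and finds
$\dim\fp-\dim\fk=\rank(G)$ for the Cartan decomposition of the real form.
This equation characterizes the split form.

\section{Opers and real structures}\label{secoper}

Let $\fg$ be the Lie algebra of $G$, with Killing form $\kappa$, rank $r$ and exponents
$e_1,\ldots,e_r$. Thus $e_i\geq 1$ and $\sum(2e_i+1)=\dim\fg$. Let $\sB$ be the variety of
Borel subalgebras. Its tangent space at $\fb$ is $\fg/\fb$. Given a Cartan subalgebra
$\ft\subset\fb$, we call the roots of $\fb$ positive.

\begin{definition}\label{oper}
A $G$-oper on $X$ is a homomorphism $\rho:\Gamma\to G$ together with a $\rho$-equivariant
holomorphic map $f:\tilde X\to\sB$, such that at every point $f'$ is represented by a sum
$$
\sum_{\alpha\ {\rm simple}} x_\alpha,\qquad 0\neq x_\alpha\in\fg_{-\alpha}.
$$
Pairs $(\rho,f)$ which are conjugate under $G$ are identified.
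\end{definition}

This condition does not depend on $\ft$. We write $(\fg_X,\nabla)$ for the flat adjoint
bundle, and $\fn_X\subset\fb_X\subset\fg_X$ for the subbundles with fibres
$[f(z),f(z)]\subset f(z)$. The next statements are due to Drinfeld and Sokolov \cite{DS}
and to Beilinson and Drinfeld (\cite{BD1}, 3.1, and \cite{BD2}, \S\S 2 and 3).

\begin{properties}\label{prop}\
\begin{enumerate}
\item[a.] The group $\rho(\Gamma)$ has trivial centralizer in $G$, and it is not
contained in a proper parabolic subgroup.
\item[b.] In an irreducible representation of $G$ with highest weight
$\lambda=\sum n_\alpha\alpha$, the highest weight lines of the $f(z)$ form a line
bundle on $X$ isomorphic to $K^{\sum n_\alpha}$. Its degree is positive if $\lambda\neq 0$.
\item[c.] There is a subbundle $\sS\simeq\bigoplus_{i=1}^r K^{e_i}$ of $\fn_X$ such that,
as sheaves of vector spaces,
$$
\fb_X\otimes K=\nabla(\fn_X)\oplus(\sS\otimes K).
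$$
\item[d.] Filter $\fg_X$ by the height of the roots. The connection induces a linear map
of degree $-1$ on the graded bundle, whose kernel is $\bigoplus_{i=1}^r K^{-e_i}$.
\item[e.] Fix a square root of $K$. Then $\PGL_n$-opers correspond bijectively to
holomorphic differential operators
$$
\partial^n+a_2\partial^{n-2}+\cdots+a_n:K^{\frac{1-n}{2}}\longrightarrow K^{\frac{1+n}{2}}.
$$
Each of them defines a connection with monodromy in ${\rm SL}_n$ on the bundle $V$ of
$(n-1)$-jets of $K^{\frac{1-n}{2}}$. The natural flag $F_1\subset\cdots\subset F_n=V$
satisfies $\nabla F_j\subset F_{j+1}\otimes K$, and
$$
\nabla:F_j/F_{j-1}\longrightarrow (F_{j+1}/F_j)\otimes K
$$
is an isomorphism for $1\leq j<n$. Two such connections differ by a section of
$\Hom(V,F_1)\otimes K$.
\item[f.] For $G$ of type $B_m$, $C_m$ or $G_2$ the standard representation, of dimension
$n=2m+1$, $2m$ or $7$, induces an injection of the $G$-opers into the $\PGL_n$-opers. In the
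first two cases its image consists of the operators $P$ with $P^t=(-1)^nP$.
\end{enumerate}
\end{properties}

By a real form we mean an antiholomorphic involution $\sigma$ of $G$, or its fixed
group $G^\sigma$.

\begin{lemma}\label{form}
The monodromy of a real oper lies in $G^\sigma$ for a unique real form
$\sigma=\Ad(u)\circ\sigma_0$ with $u\in G$.
\end{lemma}
\begin{proof}
By definition some $\sigma=\Ad(u)\circ\sigma_0$ fixes $\rho$. The automorphism $\sigma^2$ is
inner and fixes $\rho$, and so does the quotient of two choices of $\sigma$. Both are trivial
by \ref{prop}, a).
\end{proof}

We will repeatedly use that a function on $\tilde X\times\tilde X$, holomorphic in the first
variable and antiholomorphic in the second, is zero if it vanishes on a non-empty open subset of the
diagonal. Part a) of the next lemma is well known (see \cite{Fr}).

\begin{lemma}\label{opposite}
Let $(\rho,f)$ be an oper.
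\begin{enumerate}
\item[a.] Every $\fb'\in\sB$ is opposite to some $f(z)$.
\item[b.] For every real form $\sigma$, the set $U$ of all $z$ with $f(z)$
opposite to $\sigma f(z)$ is open and dense in $\tilde X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among the Schubert cells defined by $\fb'$ which meet $f(\tilde X)$, choose one of maximal
dimension. Its preimage is open. For $z$ in this preimage put $\fb=f(z)$ and choose
$\ft\subset\fb\cap\fb'$. The tangent space $(\fb'+\fb)/\fb$ of the cell is a sum of root spaces
and contains $f'(z)$. Hence $\fb'$ contains $\fg_{-\alpha}$ for every simple root $\alpha$,
which proves a).

For each fundamental representation of $\fg$, pair a highest weight vector for $f(z)$ with a
highest weight vector for $\sigma f(w)$ in the dual representation. These vectors can be
chosen holomorphic in $z$ and antiholomorphic in $w$. The product of the $r$ pairings is
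non-zero exactly where $f(z)$ and $\sigma f(w)$ are opposite. By a) it is not
identically zero, and b) follows.
\end{proof}

\section{Compact simple roots}\label{seccompact}

Let $\sigma$ be a real form, and let $\fb$ be opposite to $\sigma\fb$. Then
$\ft=\fb\cap\sigma\fb$ is a $\sigma$-stable Cartan subalgebra, and
$$
\sigma(\fg_\alpha)=\fg_{-\iota\alpha}
$$
for an automorphism $\iota$ of the Dynkin diagram which does not depend on $\fb$. A root with
$\iota\alpha=\alpha$ is imaginary. It is compact if $\sigma$ induces the form $\mathfrak{su}(2)$
on the corresponding $\mathfrak{sl}_2$. Equivalently, $[\sigma x,x]$ is a negative multiple of the
coroot $\alpha^\vee$ for $0\neq x\in\fg_{-\alpha}$.

\begin{definition}\label{always}
A simple root is always compact for $\sigma$ if it is imaginary and compact for every
$\fb$ opposite to $\sigma\fb$.
\end{definition}

The proof below is an indefinite version of the local Pl\"ucker formulas, given for
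compact groups in \cite{Pos}. Related formulas for quaternionic curves appear in \cite{FLPP}.

\begin{proposition}\label{pluecker}
If some simple root $\alpha$ is always compact for $\sigma$, then no oper on $X$ has its
monodromy in $G^\sigma$.
\end{proposition}
\begin{proof}
Let $(\rho,f)$ be such an oper. Let $\omega_\alpha$ be the fundamental weight of $\alpha$, choose
$N>0$ with $\lambda=N\omega_\alpha$ in the root lattice, and let $V_\lambda$ be the irreducible
representation with this highest weight. Since $\iota\lambda=\lambda$, it carries a
non-degenerate Hermitian form $h$ with
$$
h(uv,\sigma(u)w)=h(v,w)\quad\mbox{for }u\in G.
$$
Hence $h(xv,w)=-h(v,\sigma(x)w)$ for $x\in\fg$. The highest weight lines form a line bundle
$M$ on $X$, and $h$ descends to $M$. For a local holomorphic generator $s$ of $M$ put
$\delta=h(s,s)$.

Consider a point of the set $U$ in \ref{opposite}, b), and the Cartan subalgebra $\ft$ at this
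point. The weight spaces for $\mu$ and $\mu'$ are orthogonal unless $\mu'=\iota\mu$. The weights
$\lambda$ and $\lambda-\alpha$ are fixed by $\iota$ and have multiplicity one. So their weight
spaces are orthogonal, and $\delta\neq 0$.

With the notation of \ref{oper} we have $x_\beta s=0$
for $\beta\neq\alpha$. Therefore $s'=cs+v$ for some $c\in\C$ and for $v=x_\alpha s$. As $\alpha$
is compact, $[\sigma x_\alpha,x_\alpha]=-k\alpha^\vee$ with $k>0$, and
$$
h(v,v)=-h(s,\sigma(x_\alpha)x_\alpha s)=kN\,h(s,s).
$$
Consequently
\begin{equation}\label{curv}
\partial_z\partial_{\bar z}\log|\delta|
=\frac{h(s,s)h(s',s')-|h(s',s)|^2}{h(s,s)^2}=kN>0
\end{equation}
on $U$. Since $U$ is dense, the left hand side is non-negative wherever $\delta\neq 0$.

By \ref{prop}, b), the bundle $M$ has a metric with $\partial_z\partial_{\bar z}\log\|s\|^2<0$.
The quotient $|\delta|/\|s\|^2$ is a continuous function on $X$ which is not identically zero.
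Near a point where it is maximal, its logarithm is smooth and strictly subharmonic.
This is impossible.
\end{proof}

\begin{corollary}\label{list}
No oper on $X$ has its monodromy in a compact form, or in one of the forms
$$
\mathfrak{sl}(m,\HH),\qquad \mathfrak{sp}(p,q),\qquad
\mathfrak{f}_{4(-20)},\qquad \mathfrak{e}_{6(-26)}.
$$
\end{corollary}
\begin{proof}
For a compact form all roots are compact. In general no root space of $\ft$ is stable under
$\sigma$, so $\ft$ is a maximally compact Cartan subalgebra. These are all conjugate, and their
compact roots are listed in \cite{Kn}, Chapter VI and Appendix C.

For $\mathfrak{sp}(p,q)$ and $\mathfrak{f}_{4(-20)}$ one has $\iota={\rm id}$. The maximal compact
subalgebras $\mathfrak{sp}(p)\oplus\mathfrak{sp}(q)$ and $\mathfrak{so}(9)$ contain all long roots,
so a long simple root is always compact.

For $\mathfrak{sl}(m,\HH)$ and $\mathfrak{e}_{6(-26)}$ all imaginary roots are compact, and
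$\iota$ fixes the central node of the diagram.
\end{proof}

\begin{remark}
For $\mathfrak{so}(5,2)$ each of the three simple roots is non-compact for a suitable $\fb$.
The sign in (\ref{curv}) may then change from one component of $U$ to the next, and the
maximum principle gives no contradiction.
\end{remark}

\section{Positivity of the intersection form}\label{secpos}

Let $W$ be a flat bundle on $X$ with a flat Hermitian form $h$, possibly indefinite, and
linear in the first variable. The intersection form
$$
Q(\varphi,\psi)=i\int_X h(\varphi\wedge\psi)
$$
is a Hermitian form on $H^1(X,W)$. Here and below, the cohomology of a flat bundle is that
of its local system. For $\chi\in\Hom(\Gamma,{\rm U}(1))$ let $L_\chi$ be the associated unitary
flat line bundle. We write $Q$ also for the form on $H^1(X,W\otimes L_\chi)$.

In this section $(V,F_\bullet,\nabla)$ is as in \ref{prop}, e). Put $F_j=0$ for $j\leq 0$, and
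$$
E_k=\{A\in\End(V);\ AF_j\subset F_{j-k}\mbox{ for all }j\},\qquad
R=\Hom(V,F_1)\subset E_0.
$$
We start with the linearized form of the reduction to companion matrices in \cite{DS}.

\begin{lemma}\label{companion}
The map
$$
E_1\oplus(R\otimes K)\longrightarrow E_0\otimes K,\qquad
(\psi,\varphi)\longmapsto\nabla\psi+\varphi,
$$
is an isomorphism of sheaves of vector spaces. The same holds after twisting by $L_\chi$.
\end{lemma}
\begin{proof}
The statement is local. Choose a generator $v_1$ of $F_1$ and put $v_{j+1}=\nabla_{\partial_z}v_j$
for $j<n$. For $0\leq k<n$, a section $A$ of $E_{k+1}$ has leading coefficients
$a_{k+2},\ldots,a_n$, defined by
$$
Av_j\equiv a_jv_{j-k-1}\pmod{F_{j-k-2}}.
$$
Then $\nabla_{\partial_z}A$ lies in $E_k$, with leading coefficients
$$
a_j-a_{j+1},\qquad j=k+1,\ldots,n,
$$
where $a_{k+1}=a_{n+1}=0$. So $E_{k+1}/E_{k+2}$ maps isomorphically to the part of
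$E_k/E_{k+1}$ on which the sum of the coefficients is zero. The quotient
$(R\cap E_k)/(R\cap E_{k+1})$ is the coordinate line $j=k+1$, and this is a complement.
Hence our map is an isomorphism on the graded pieces of a finite filtration.
\end{proof}

On $\tilde X$ we identify flat bundles with their spaces of flat sections.

\begin{lemma}\label{rankone}
Let $V$ and $V'$ be the flat bundles of two $\PGL_n$-opers, and let $C:V'\to V$ be a
constant antilinear isomorphism over $\tilde X$. Let $A(z):V\to V'$ be holomorphic in
$z\in\tilde X$, with image in $F'_1$. Then $\tr(ACAC)\geq 0$. If this function vanishes
identically, then $A=0$.
\end{lemma}
\begin{proof}
Write $A(z)v=t_z(v)\,y(z)$, where $y$ is a holomorphic generator of $F'_1$ and $t_z$ is a linear form. Then
$$
\tr(ACAC)=|t_z(Cy(z))|^2.
$$
If this vanishes for all $z$, then $t_z(Cy(w))=0$ for all $z$ and $w$. The vectors $y(w)$ span
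$V'$, because $y,y',\ldots,y^{(n-1)}$ is a basis. So $t_z=0$.
\end{proof}

For $n=2$ and trivial $\chi$, the next statement is the positivity behind the
transversality theorem of Faltings \cite{Fal}.

\begin{proposition}\label{positive}
Assume that $V$ has a flat antilinear involution $J$, and give $\End(V)$ the flat Hermitian form
$h(A,B)=\tr(AJBJ)$. For every $\chi$ and every holomorphic section $\varphi$ of
$E_0\otimes K\otimes L_\chi$ one has
$$
Q(\varphi,\varphi)\geq 0.
$$
Equality implies $\varphi=\nabla\psi$ for a holomorphic section $\psi$ of $E_1\otimes L_\chi$.
\end{proposition}
\begin{proof}
By \ref{companion} we can write $\varphi=\nabla\psi+\varphi_0$ on all of $X$, where $\varphi_0$ has values in
$R\otimes L_\chi$. The two closed forms $\varphi$ and $\varphi_0$ are cohomologous. With
$\varphi_0=A\,dz$ we get
$$
Q(\varphi,\varphi)=\int_X\tr(AJAJ)\,i\,dz\wedge d\bar z,
$$
and \ref{rankone} applies with $C=J$.
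\end{proof}

The same computation compares two different opers.

\begin{proposition}\label{reality}
Two $\PGL_n$-opers on $X$ coincide if the monodromy of one is conjugate to the
complex conjugate of the monodromy of the other.
\end{proposition}
\begin{proof}
Let $V$ and $V'$ be the two flat bundles, with monodromies $\rho$ and $\rho'$ in ${\rm SL}_n$.
By assumption there is an antilinear isomorphism $C:V'\to V$ over $\tilde X$ with
$$
C\rho'(\gamma)=\eta(\gamma)\rho(\gamma)C
$$
for certain scalars $\eta(\gamma)$. Taking determinants gives $|\eta|=1$.

The identity of the
jet bundle is a holomorphic section $I$ of $\Hom(V,V')$. By \ref{prop}, e), the form
$\nabla I=A\,dz$ has image in $F'_1$. In the product $CAC$ the scalars $\eta$ and $\bar\eta$
cancel, so $\varphi^*=CAC\,d\bar z$ is a form on $X$ with values in $\Hom(V',V)$. It is
antiholomorphic, hence closed. By Stokes' theorem
$$
\int_X\tr(ACAC)\,dz\wedge d\bar z=\int_X d\,\tr(I\varphi^*)=0.
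$$
Now \ref{rankone} gives $A=0$, so the two connections are equal.
\end{proof}

\section{Signatures over the Jacobian}\label{secsign}

Identify the torus $T=\Hom(\Gamma,{\rm U}(1))$ with ${\rm Pic}^0(X)$. The bundles $L_\chi$ form
the Poincar\'e bundle $\sP$ on $X\times T$, which we normalize to be trivial over a base point of $X$.
Its Chern class lies in $H^1(X)\otimes H^1(T)$, and
$$
\epsilon=\frac12\int_Xc_1(\sP)^2\ \in H^2(T,\Q)
$$
is minus the class of the theta divisor. In particular $\epsilon\neq 0$.

\begin{lemma}\label{picard}
Let $E$ be a complex vector bundle on $X$. The index of a family of Cauchy--Riemann operators on the
bundles $E\otimes L_\chi$ has first Chern class $\rank(E)\cdot\epsilon$.
\end{lemma}
\begin{proof}
By the index theorem for families \cite{AS} the Chern character of the index is
$\int_X{\rm ch}(E)\,{\rm ch}(\sP)\,{\rm td}(X)$. Only the term $\rank(E)\,c_1(\sP)^2/2$
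contributes in degree two.
\end{proof}

Let $W$ be a flat bundle with a non-degenerate flat Hermitian form $h$ of signature $(a,b)$.
Assume that $H^0(X,W\otimes L_\chi)=0$ for all $\chi$. By duality $H^2$ vanishes too. So the spaces
$H^1(X,W\otimes L_\chi)$ form a vector bundle $\sH$ on $T$ of rank $(2g-2)\,\rank(W)$, and $Q$
is non-degenerate on it. The next proposition is a case of Lusztig's formula for higher
signatures \cite{Lu}. We include the proof, since the constant and its sign matter.

\begin{proposition}\label{lusztig}
Assume that $\sH=\sF_+\oplus\sF_-$ for continuous subbundles, with $Q$ positive definite on $\sF_+$
and negative definite on $\sF_-$. Then
$$
c_1(\sF_+)-c_1(\sF_-)=2(a-b)\,\epsilon.
$$
\end{proposition}
\begin{proof}
Choose a smooth orthogonal splitting $W=W_+\oplus W_-$ into a positive and a negative subbundle.
Let $j$ be $\pm1$ on $W_\pm$, and use the metric $h(\cdot,j\,\cdot)$ on $W$ and a conformal metric on $X$.
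Let $\tau_0$ be the signature involution on the differential forms of $X$, normalized to be $+1$ on
$(1,0)$-forms and $-1$ on $(0,1)$-forms. Put $\tau=j\otimes\tau_0$.

Since $h$ is flat, the adjoint of the differential $d$ of $W\otimes L_\chi$ is $d^*=-\tau d\tau$.
Hence $D=d+d^*$ anticommutes with $\tau$. Its kernel is the fibre of $\sH$, so $\tau$ splits this
bundle into eigenbundles $\sH_+$ and $\sH_-$. On one-forms $Q(\varphi,\varphi)$ is a positive
multiple of the $L^2$-product of $\varphi$ and $\tau\varphi$. Thus $\pm Q$ is positive definite
on $\sH_\pm$. It follows that the projections $\sF_\pm\to\sH_\pm$ are injective, and by a count of
ranks they are isomorphisms.

The class $[\sH_+]-[\sH_-]$ is the index of the family $D$, restricted to the $+1$ eigenspace of
$\tau$. Up to terms of order zero, this family is the sum of the signature operator with coefficients
in $W_+\otimes L_\chi$ and of the adjoint of the signature operator with coefficients in
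$W_-\otimes L_\chi$. On a Riemann surface the signature operator has the same symbol class as
$$
\bar\partial\oplus\bar\partial:\Omega^{0,0}\oplus\Omega^{1,0}\longrightarrow
\Omega^{0,1}\oplus\Omega^{1,1}.
$$
By \ref{picard} the two summands contribute $2a\epsilon$ and $-2b\epsilon$.
\end{proof}

\section{Splitting over $\R$}\label{secsplit}

Let $(\rho,f)$ be a $G$-oper with monodromy in a real form $G^\sigma$. Then
$h(x,y)=\kappa(x,\sigma y)$ is a flat Hermitian form on $\fg_X$. If
$\fg^\sigma=\fk\oplus\fp$ is a Cartan decomposition, its signature is $(\dim\fp,\dim\fk)$.
By \ref{prop}, c), the spaces
$$
\sF_\chi=H^0(X,\sS\otimes K\otimes L_\chi)=\bigoplus_{i=1}^rH^0(X,K^{e_i+1}\otimes L_\chi)
$$
consist of closed one-forms with values in $\fg_X\otimes L_\chi$.

\begin{proposition}\label{criterion}
Let $G$ be of any type. If $Q$ is positive definite on $\sF_\chi$ for all $\chi\in T$, then $\sigma$
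is split.
\end{proposition}
\begin{proof}
The leading term of a non-zero flat section of $\fg_X\otimes L_\chi$ would be a non-zero holomorphic
section of $\bigoplus K^{-e_i}\otimes L_\chi$, by \ref{prop}, d). There are none. Hence
Section \ref{secsign} applies to $W=\fg_X$, and $\sH$ has rank $(2g-2)\dim\fg$.

The line bundles $K^{e_i+1}\otimes L_\chi$ have no first cohomology. So the $\sF_\chi$ form a vector
bundle $\sF$ on $T$, and Riemann--Roch and \ref{picard} give
$$
\rank(\sF)=\sum_{i=1}^r(2e_i+1)(g-1)=(g-1)\dim\fg,\qquad c_1(\sF)=r\epsilon.
$$
By assumption $\sF$ embeds in $\sH$ as a positive subbundle $\sF_+$, of half the rank.

The involution $\sigma$, together with the conjugation of forms, defines antilinear isomorphisms
$$
H^1(X,\fg_X\otimes L_{\chi^{-1}})\longrightarrow H^1(X,\fg_X\otimes L_\chi).
$$
They exchange $dz$ and $d\bar z$, so they reverse the sign of $Q(\varphi,\varphi)$. The images of the
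$\sF_{\chi^{-1}}$ therefore form a negative subbundle $\sF_-$, and $\sH=\sF_+\oplus\sF_-$.
The bundle $\sF_-$ is the complex conjugate of the pullback of $\sF$ under the inversion of $T$.
Since the inversion acts trivially on $H^2(T,\Q)$, we get $c_1(\sF_-)=-r\epsilon$.

Now \ref{lusztig} reads $2r\epsilon=2(\dim\fp-\dim\fk)\,\epsilon$, and so
\begin{equation}\label{rank}
\dim\fp-\dim\fk=r.
\end{equation}
Let $\mathfrak a\subset\fp$ be a maximal abelian subspace, and let $\mathfrak m$ be its centralizer in
$\fk$. By the restricted root decomposition the left hand side of (\ref{rank}) equals
$\dim\mathfrak a-\dim\mathfrak m$. As $\dim\mathfrak a\leq r$, we conclude that $\dim\mathfrak a=r$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a simple adjoint group of type $A_n$, $B_n$, $C_n$, $G_2$, $F_4$ or $E_6$, and let $X$ be a
compact Riemann surface of genus at least two. Then the monodromy of every real $G$-oper on $X$ is
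conjugate into the split real form of $G$.
\end{theorem}
\begin{proof}
Let $\sigma$ be the real form given by \ref{form}. In the types $A$, $C$, $G_2$, $F_4$ and $E_6$,
the non-split forms inner to the split one are (see \cite{Kn})
$$
\begin{array}{ll}
A_{2m-1}: & \mathfrak{sl}(m,\HH),\\
C_m: & \mathfrak{sp}(p,q)\mbox{ with }p+q=m,\\
G_2: & \mbox{the compact form},\\
F_4: & \mathfrak{f}_{4(-20)}\mbox{ and the compact form},\\
E_6: & \mathfrak{e}_{6(-26)}.
\end{array}
$$
All of them are excluded by \ref{list}.

It remains to consider $G=\SO_n(\C)$ with $n=2m+1$, where $G^\sigma=\SO(p,q)$. By \ref{prop}, f), the
standard representation gives a flat bundle $V$ as in Section \ref{secpos}. It has a flat
symmetric bilinear form with $F_j^\perp=F_{n-j}$, and a flat antilinear involution $J$ with
$\sigma(A)=JAJ$. Moreover
$$
\fg_X=\mathfrak{so}(V),\qquad \fn_X=\fg_X\cap E_1,\qquad
\kappa(A,\sigma B)=(n-2)\,\tr(AJBJ).
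$$
So \ref{positive} gives $Q(\varphi,\varphi)\geq 0$ for $\varphi\in\sF_\chi$.

If equality holds, then $\varphi=\nabla\psi$ for a section $\psi$ of $E_1\otimes L_\chi$.
Transposition with respect to the bilinear form preserves $E_1$ and commutes with $\nabla$. Since
$\varphi$ is skew, we may replace $\psi$ by its skew part, which is a section of
$\fn_X\otimes L_\chi$. The sum in \ref{prop}, c), is direct, so $\varphi=0$. Thus $Q$ is positive
definite on every $\sF_\chi$, and $\sigma$ is split by \ref{criterion}. Explicitly, (\ref{rank})
becomes
$$
\frac{n-(p-q)^2}{2}=\frac{n-1}{2},
$$
that is, $|p-q|=1$.
\end{proof}

A representation $\rho$ is the monodromy of an oper on the conjugate curve $\bar X$ if and only if
$\sigma_0\circ\rho$ is the monodromy of an oper on $X$.

\begin{corollary}\label{both}
Let $G$ be of type $A_n$, $B_n$, $C_n$ or $G_2$, and let $\rho$ be the monodromy of a $G$-oper on $X$.
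The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\rho$ is also the monodromy of a $G$-oper on $\bar X$.
\item[(ii)] $\rho$ is conjugate to $\sigma_0\circ\rho$.
\item[(iii)] $\rho$ is conjugate into the split real form.
\end{enumerate}
\end{corollary}
\begin{proof}
Clearly (iii) implies (i), and (ii) implies (iii) by \ref{main}. Assume (i), so that $\rho$ and
$\sigma_0\circ\rho$ come from two opers on $X$. The standard embedding of $G$ in a projective linear group
is defined over $\R$ for the split forms. By \ref{reality} the two opers have the same image under this
embedding, and by \ref{prop}, f), they are equal. This gives (ii).
\end{proof}

\begin{corollary}\label{ode}
Let $P$ be an operator of order $n\geq 2$ as in \ref{prop}, e), with $P^t=(-1)^nP$. A non-zero
Hermitian form invariant under the monodromy of $P$ is non-degenerate, and its signature $(p,q)$
satisfies $|p-q|\leq 1$.
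\end{corollary}
\begin{proof}
The monodromy is irreducible by \ref{prop}, a), so the Hermitian form $H$ is non-degenerate. The
monodromy also preserves a non-degenerate bilinear form $b$, symmetric for $n$ odd and alternating for $n$ even.
Write $H(v,w)=b(v,Jw)$. The antilinear map $J$ commutes with the monodromy. By Schur's lemma $J^2$ is a
real scalar, and $J$ preserves $b$ up to conjugation and a scalar.

So $J$ defines a real form of the
orthogonal or symplectic group of $b$, and this form contains the monodromy. Types $B$ and $C$ have no
outer automorphisms, so the oper is real, and the form is split by \ref{main}. For $n$ odd the form is
$\SO(p,q)$, and $|p-q|=1$. For $n$ even it is ${\rm Sp}(n,\R)$, whose invariant Hermitian forms have
$p=q$.
\end{proof}

Propositions \ref{pluecker} and \ref{criterion} hold for all simple groups. Our proof of
positivity, however, needs a representation in which a principal nilpotent element has a single Jordan block.
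The types $D_n$ for $n\geq 4$, $E_7$ and $E_8$ have no such representation, and most of their real forms
have no simple root which is always compact. By \ref{criterion}, a positive answer to the following
question would extend Theorem \ref{main} to these types.

\begin{problem}
Let $G$ be of type $D_n$ with $n\geq 4$, $E_7$ or $E_8$. For a real $G$-oper, is the intersection
form positive definite on $\sF_\chi$ for every unitary character $\chi$?
\end{problem}

\end{document}
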